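\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Ball}{\mathbb B}

\begin{document}
\title{On Convergence to SLE$_6$ for Arbitrary Floral Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\footnotesize
{\bf Abstract:} Binder, Chayes and Lei obtained SLE$_6$ as the limit of the Exploration Process of the flower models, for symmetric periodic arrangements, part of the parameter range, and domains of boundary dimension below two. We remove all three restrictions. For arbitrary arrangements, with parameters varying from iris to iris, every subsequential limit is the image of SLE$_6$ under a quasiconformal map which does not depend on the domain and has dilatation at most $25/21$. The map is the identity in the symmetric cases. For irises that prefer a direction the same theorem holds with $32/21$, and the map cannot be omitted. Without triggers, the limit is the same for almost all choices of orientation of the irises.

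{\bf Keywords:} Percolation, universality, SLE, quasiconformal maps.
\end{quote}

\section{Introduction}

In the flower models of Chayes and Lei \cite{CL}, some hexagons of the usual site model, the irises, may split into a blue and a yellow half. They then behave like triangles of a bond model. Binder, Chayes and Lei \cite{BCL} obtained SLE$_6$ as the limit of the Exploration Process under three assumptions: the irises are placed periodically with $60^\circ$ symmetry, the splitting parameter $s$ is at most $3-2\sqrt2$, and the boundary has Minkowski dimension below two. The model also contains an artificial local correlation, the triggers. This paper has three aims: 1) to find the limit for every arrangement, every $s\in[0,1/3]$ and every bounded simply connected domain; 2) to bound the change of coordinates which then appears, and to eliminate it in symmetric cases; 3) to remove the triggers for almost all orientations of the irises.

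For site percolation on the triangular lattice, convergence is due to Smirnov \cite{Sm}, with a detailed proof in \cite{CN}. Binder and Richards \cite{BR} have given a power rate for the flower models, again for symmetric periodic arrangements. Beffara \cite{Be} found a linear change of coordinates in the limit for periodic triangulations subdivided into large regular pieces. Recent preprints prove Cardy's Formula for Voronoi percolation \cite{O1} and convergence to SLE$_6$ for bond percolation on $\mathbb Z^2$ \cite{O2}; for other periodic isoradial graphs see \cite{HM}. All these models are stationary or periodic. An arbitrary arrangement is neither, and its conformal structure has to be constructed. The ingredients are these:
\begin{itemize}
\item An exact replacement of each iris by a random triangulation.
\item The orthogonality identity of \cite{O1}, which builds on the loop representation of \cite{KhS}.
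\item Crossing estimates without symmetry. As in Li \cite{Li}, the identity bounds a number of crossings by an energy.
\item A potential for sums along interfaces. This idea is also from \cite{O1}, where the model is stationary and isotropic. Our construction is different and needs neither property.
\item A subadditive quadratic form, treated by a blow--up as in homogenization theory. Its density has rank one, and the kernel determines the conformal structure.
\end{itemize}

Two natural questions remain open here. We do not treat untriggered irises which all have the same orientation, and so not the full bond--triangular family. Nor do we decide whether the change of coordinates is really non--trivial for some unsymmetric arrangement of the original irises; see Remark \ref{rem}. No rate of convergence is claimed.

Section 2 states the Main Theorem and derives it from three lemmas. Section 3 concerns interfaces on a fixed triangulation. Section 4 returns to the flower models.

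\section{The Scaling Limit}

\subsection{Flowers and Interfaces}

Tile the plane by hexagons whose centers form the triangular lattice of mesh $\e$. A \emph{flower} is a hexagon, the \emph{iris}, together with its neighbors, the \emph{petals}, numbered $1,\dots,6$ counterclockwise. An \emph{arrangement} is any family of disjoint flowers. Hexagons other than irises are colored blue or yellow by independent fair coins. An iris is either pure, or split into two halves of opposite colors along an \emph{axis}. Axis $k$ joins the midpoints of the edges shared with petals $k$ and $k+3$, so each half touches four petals. Given the petals, the irises are independent. Each obeys one of the following rules, with its own parameters.
\begin{itemize}
\item[(I)] \emph{Independent}, with $s\in[0,1/3]$ and sign $\xi=1$. With probability $s$ each, the blue half touches petals $1234$, $3456$ or $5612$. Otherwise the iris is pure, with a fair color. For $\xi=-1$ the colors are exchanged.
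\item[(T)] \emph{Triggered.} As (I) with $\xi=1$, except that the iris is pure, with a fair color, when the petals form a \emph{trigger}, i.e., read $BBYBYY$ up to rotation and reflection. This is the model of \cite{CL,BCL}.
\item[(S)] \emph{Symmetric}, with $s_1+s_2+s_3\le1$. The iris is split along axis $k$ with probability $s_k$, and is pure otherwise. In either case a fair coin decides the coloring.
\end{itemize}
For (T) we put $s_1=s_2=s_3=s$. An iris with $s_1=s_2=s_3$ is \emph{balanced}.

Let $\Omega_n$ be a Jordan domain made of whole flowers and other hexagons, with boundary vertices $a_n,c_n$. Color the outside of one boundary arc blue and of the other yellow. The \emph{Exploration Process} $\gamma_n$ is the interface from $a_n$ to $c_n$.

\subsection{SLE and Convergence: Notation}

Uniformly bounded marked domains $\Omega_n$ \emph{converge} to a simply connected domain $\Omega$ with distinct marked prime ends if there are conformal maps $\mathbb D\to\Omega_n$ converging locally uniformly to a conformal map $\mathbb D\to\Omega$, such that the preimages of the marks converge. Curves in $\Omega_n$ \emph{converge} if their preimages converge uniformly, up to reparametrization. For Jordan domains with uniformly convergent boundaries this implies uniform convergence in the plane. For the corresponding transfer with rough boundaries, see \cite{Ka}.

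A quasiconformal homeomorphism $f$ of $\mathbb C$ preserves both notions, because normalized $K$--quasiconformal self--maps of $\mathbb D$ are equicontinuous up to the boundary. We write SLE$_6^f$ for the preimage under $f$ of chordal SLE$_6$ in $f(\Omega)$. Cardy's function $\mathsf C$ is given by $\mathsf C(0)=0$, $\mathsf C(1)=1$ and $\mathsf C'(x)\propto(x(1-x))^{-2/3}$.

\subsection{Statement of the Main Theorem and Lemmas}

\begin{mainthm}
Let $\e_n\to0$. For each $n$ take any arrangement at mesh $\e_n$, with irises of type \emph{(T)} or \emph{(S)} and any parameters. There are a subsequence and a $K$--quasiconformal homeomorphism $f$ of $\mathbb C$, with $K\le32/21$, such that along this subsequence $\gamma_n$ converges in law to \emph{SLE}$_6^f$ from $a$ to $c$ whenever $(\Omega_n;a_n,c_n)\to(\Omega;a,c)$. Moreover:
\begin{itemize}
\item[(a)] If the irises are balanced, then $K\le25/21$. If the sum of the parameters over each bounded set is $o(\e_n^{-2})$, then $f$ is the identity.
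\item[(b)] Suppose that we rescale one arrangement which, with its parameters, is periodic, or is a typical sample from a stationary ergodic law. Then no subsequence is needed and $f$ is linear. If the arrangement, respectively its law, is invariant under a rotation by $120^\circ$, then $f$ is the identity.
\item[(c)] For a periodic arrangement with $s_1>0=s_2=s_3$, the map $f$ is not conformal.
\item[(d)] If the irises are balanced, replace each by one of type \emph{(I)} with the same $s$, the signs being independent and fair. Then the conditional law of $\gamma_n$ given the signs converges in probability to the same limit.
\end{itemize}
\end{mainthm}

A \emph{zigzag} with axis $1$ is obtained by deleting an iris from the triangular lattice and joining its petals by the edge $14$, together with either $13,46$ or $24,51$. The other axes are obtained by rotation. Let $\mathcal T_\e$ be the class of triangulations obtained from a translate of the lattice by putting zigzags in some disjoint flowers. Their edges have length at most $2\e$, and their triangles have finitely many shapes. A \emph{discrete domain} is the set of sites inside a cycle of the dual graph.

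\begin{lemma}[Triangulation]\label{tri}
Form $T_n\in\mathcal T_{\e_n}$ by independently replacing each iris, with probability $s_k$, by one of the two zigzags with axis $k$, chosen fairly. The flower model and fair site percolation on $T_n$ can be coupled so that their interfaces agree outside the irises and make the same connections through them.
\end{lemma}

\begin{lemma}[Crossings]\label{rsw}
For fair site percolation on any $T\in\mathcal T_\e$, a rectangle with sides at least $C\e$ is crossed the long way in blue with probability bounded below in terms of its aspect ratio only.
\end{lemma}

\begin{lemma}[Cardy's Formula]\label{cardy}
There are a subsequence and a deterministic $f$, as in the Main Theorem and with the properties \emph{(a)--(c)}, such that the following holds for almost every sequence $(T_n)$. Whenever discrete domains of $T_n$ with four marks converge, their crossing probabilities converge to the value of Cardy's Formula for the image under $f$ of the limit. In case \emph{(b)}, every subsequence has such a further subsequence, always with the same $f$.
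\end{lemma}

\subsection{Proof of the Main Theorem}

Part (d) is proved in \S\ref{untrig}. For the rest we follow the martingale scheme of \cite{LSW,BCL}.

\smallskip\noindent I.] By Lemma \ref{tri} we may take $\gamma_n$ to be the interface on $T_n$, since the preimage in $\mathbb D$ of an iris has diameter $o(1)$ by Beurling's estimate. Fix a sequence $(T_n)$ for which Lemma \ref{cardy} holds. The limit found below does not depend on it, so we may average over $(T_n)$ at the end.

\smallskip\noindent II.] Lemma \ref{rsw} gives monochrome circuits in annuli. These verify Condition G2 of Kemppainen and Smirnov, as in \cite[\S4.2]{KeS}. That condition is equivalent to their Condition C2: given any initial segment, the curve makes an unforced crossing of a quadrilateral of large modulus with probability at most $1/2$. Hence it passes to $f(\gamma_n)$. Map $f(\Omega_n)$ conformally to $\mathbb H$, with the marks going to $0$ and $\infty$. By \cite[Theorem 1.5, Corollary 1.7]{KeS}, every subsequence has a further one along which the curves converge in law to a L\"owner curve, jointly with their driving functions. Let $W$ be the limiting driving function and $g_t$ its L\"owner maps.

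\smallskip\noindent III.] Choose boundary points $b_n,d_n$ on the blue and yellow arcs whose images tend to $\lambda p$ and $-\lambda(1-p)$, where $0<p<1$. The conditional probability of a blue crossing from $[a_n,b_n]$ to $[c_n,d_n]$ is a martingale for the exploration. Until $b_n$ or $d_n$ is cut off, it equals the crossing probability in the unexplored domain, with $a_n$ replaced by the tip.

\smallskip\noindent IV.] Stop when $\max(t,|W_t|)$ reaches $R$, avoiding the countably many $R$ at which this time is not almost surely continuous. Take $\lambda\gg R$, and realize the convergence almost surely. The unexplored marked domains then converge to the slit domain; by Beurling's estimate, the revealed cells affect neither the kernel nor the limiting harmonic measures. By Lemma \ref{cardy} and bounded convergence, the stopped process
\[
X_t=\mathsf C\left(\frac{g_t(\lambda p)-W_t}{g_t(\lambda p)-g_t(-\lambda(1-p))}\right)
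\]
is a martingale.

\smallskip\noindent V.] Since $g_t(z)=z+2t/z+O(|z|^{-2})$, uniformly up to the stopping time,
\[
X_t=\mathsf C(p)-\frac{\mathsf C'(p)}{\lambda}W_t+\frac{\mathsf C''(p)}{2\lambda^2}(W_t^2-6t)+O(\lambda^{-3}).
\]
Take $p\ne1/2$ and let $\lambda\to\infty$. Then $W_t$ and $W_t^2-6t$ are continuous local martingales, so $W/\sqrt6$ is a Brownian motion. \qed

\section{Properties of Typical Interfaces}

In this section $T\in\mathcal T_\e$ is deterministic, and constants do not depend on $T$ or $\e$. The vertices of the dual graph $\Gamma$ are the triangles of $T$. A triangle belongs to a set if its barycenter does, and dyadic squares are half--open. We write $\Ball(z,r)$ for a disk, $A(z;r,R)$ for an annulus, and $\omega=e^{2\pi i/3}$.

\subsection{Rims and Orthogonality}

For a discrete domain $D$, let $\Gamma_D$ be the part of $\Gamma$ on and inside its boundary cycle. Its faces are the sites of $D$ and one outer face. We also allow the outer face to be divided in two by an outside edge, or in three by edges meeting at an outside vertex $\infty$. Color all faces by fair coins. The interfaces are disjoint loops, and they form a uniform even subgraph.

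The faces of one color along a loop $L$ form a closed walk, which we direct so that $L$ is on its right. The walk does not cross itself. It therefore splits at its repeated vertices into directed simple cycles, glued in a tree--like fashion; an edge traversed twice counts as a cycle. These cycles, for both colors, are the \emph{rims} of $L$. Each bounds exactly one component of the complement of $L$ in the graph (cf.\ \cite[Lemma 2.3]{O1}).

Between two vertices of such a walk there is a unique simple directed path, and every directed walk between them contains its edges. For a portion $\sigma$ of an interface, directed with blue on its left, let $\beta(\sigma)$ be this path from the first blue site to the last. More generally, a \emph{rim path} is a simple monochrome path such that the third vertices of the triangles on its right have the other color and lie in one cluster.

Number the sides of each triangle $0,1,2$ counterclockwise. For a directed path or cycle $P$ and coefficients $g_t\in\mathbb C$, put
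\[
U_P(g)=\sum_{e\in P}g_t\,\omega^k,
\]
where $t$ is the triangle to the right of $e$, and $e$ is its side $k$.

\begin{lemma}[{\cite[Proposition 2.2]{O1}}]\label{orth}
If $g$ is supported on the trivalent vertices of $\Gamma_D$, then $\E\sum_{P}|U_P(g)|^2=\frac34\sum_t|g_t|^2$, the sum being over all rims.
\end{lemma}

\begin{proof}
We recall the argument, since our graphs are slightly more general. Index rims by pairs $(L,C)$, with $C$ a component of the complement of $L$. If $m_k$ lies on edge $k$ near $t$, the coefficient of $g_t$ in $U_{(L,C)}$ is $Z_t=\sum_k\omega^k1_{\{m_k\in C\}}$. Toggling a path in $C$ shows that $\E\sum_{(L,C)}1_{\{m,m'\in C\}}$ is the expected number of loops in a uniform subgraph which is odd exactly at $m,m'$.

For $t\ne t'$, take a uniform subgraph odd at $t,t'$. Let $N_{kl}$ be its number of loops after the odd points are moved to $m_k,m_l'$. Then $\E\sum Z_t\overline{Z_{t'}}=\E\sum_{k,l}\omega^{k-l}N_{kl}$. Unless three disjoint paths join $t$ to $t'$, $N_{kl}$ is a function of $k$ plus a function of $l$. If they do, they reverse the cyclic order, and $N_{kl}$ is a constant plus $1_{\{k+l\equiv j\}}$ for some $j$. In both cases the sum vanishes. Finally, $\E\sum|Z_t|^2$ is the probability $3/4$ that $t$ lies on a loop.
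\end{proof}

Suppose there are three outer faces $X_0,X_1,X_2$, in counterclockwise order. Let $\Pi_j$ be the blue path from $X_{j-1}$ to $X_{j+1}$ closest to $X_j$. When $X_j$ is yellow and the other two are blue, $\Pi_j$ together with the edge $X_{j+1}X_{j-1}$ is a rim. So Lemma \ref{orth} gives, for $g_\infty=0$,
\begin{equation}\label{switch}
\sum_j\omega^j\,\E U_{\Pi_j}(g)=0,\qquad \E|U_{\Pi_j}(g)|^2\le3\sum_t|g_t|^2 .
\end{equation}
The first relation is orthogonality to $Z_\infty$. It is Smirnov's color switching identity.

Let $\alpha=u\,dz+v\,d\bar z$ be a constant complex form. Let $d_k$ be side $k$ of $t$, directed with $t$ on its right, and put $p_t(\alpha)=\frac13\sum_k\alpha(d_k)\omega^{-k}$. We write $U_P(\alpha)$ for $U_P(p(\alpha))$, and $U_P(\alpha;A)$ when only triangles in $A$ are counted. Then $|p_t(\alpha)|\le C\e|\alpha|$, and Fourier inversion on three points gives
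\begin{equation}\label{split}
\int_P\alpha=U_P(\alpha)+\overline{U_P(\bar\alpha)},\qquad
|p_t(\alpha)|^2-|p_t(\bar\alpha)|^2=\tfrac4{\sqrt3}\,\mathrm{area}(t)\,(|u|^2-|v|^2).
\end{equation}

\subsection{Estimates for Interfaces}

\begin{proof}[Proof of Lemma \ref{rsw}]
Let $D$ approximate a rectangle of width $w$ and height $h$. Reveal the lowest monochrome left--right crossing, then the lowest one above it, and so on. Let $J$ be their number. Reversing all colors above one crossing preserves the measure and the list of paths. So, given the paths, their colors are independent and fair. If all are yellow there is no blue left--right crossing. Hence a yellow top--bottom crossing has probability at least $\E2^{-J}\ge2^{-\E J}$.

Color the outer face blue. Two consecutive crossings of different colors enclose an interface from the left side to the right side. Its blue side gives a rim through the outer face with $|2\,\mathrm{Re}\,U_P(dx)|\ge w/2$, by \eqref{split}. Lemma \ref{orth} now yields $w^2(\E J-1)\le Cwh$. The same argument applies with the colors or the directions exchanged.
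\end{proof}

The usual consequences follow from the Harris and BK inequalities. A monochrome crossing of $A(z;r,R)$, with $r\ge\e$, has probability at most $C(r/R)^c$. The number of disjoint monochrome or interface crossings of an annulus of fixed shape has bounded moments of all orders.

\begin{lemma}[No Returns]\label{return}
There is $\vartheta\in(0,1)$ with the following property. Let $\e\ll\rho\ll1$, and let $R$ be a rectangle in the unit square with sides at least $2\rho^\vartheta$. With probability at least $1-C\rho^c$, no annulus $A(z;10\rho,\rho^\vartheta)$ with $z\in\partial R$ is crossed by two disjoint interface portions lying in $R$.
\end{lemma}

\begin{proof}
Put $r=\rho^\vartheta$, and let $z$ run through a $\rho$--net of $\partial R$. Let $n_z$ be the expected number of interface portions in $R\cap A(z;12\rho,r/2)$ joining the two circles. Given such a portion, with probability at least $c$ each of its sides is joined to $\partial R$ by a path of its own color in $A(z;13\rho,14\rho)$. The interface then leaves $R$ within $14\rho$ of $z$, before it returns to the outer circle. So $\sum_zn_z$ is at most $C$ times the expected number of ends on $\partial R$ of interface portions in $R$ of diameter at least $r/4$. This is at most $C/r$.

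If there are two crossings, the far side of the second contains a monochrome crossing disjoint from the sites along the first. By Reimer's inequality the total probability is at most $Cr^{-1}(\rho/r)^c$. Take $\vartheta$ small.
\end{proof}

\begin{lemma}[Moments]\label{mom}
Let $S$ be a square of side $\rho\ge\e$. The maximum of $|U_\beta(\alpha)|$ and $|U_\beta(\alpha;B)|$, over $|\alpha|\le1$, rim paths $\beta\subset S$ and dyadic squares $B$, has $L^q$ norm at most $C_q\rho$ for every $q$. Consequently, with probability at least $1-C_q\rho^q$, these quantities are at most $\rho^{1/2}$ for all rim paths of diameter at most $\rho$ in the unit square.
\end{lemma}

\begin{proof}
It suffices to treat one $\alpha$. For a dyadic square $B$ of side $\rho$, let $Y(B)$ be the maximum of $|U_\beta(\alpha;B)|$ over all colorings outside the concentric square $3B$ and all rim paths with both ends outside $3B$. It depends only on the colors in $3B$. For $\rho\le C\e$ it is at most $C'\rho$.

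\emph{First moment.} Reveal the s\,ites along $\partial(3B)$, and follow each interface starting there until it reaches $2B$ or returns. Let $D$ be the component of unrevealed sites containing those of $\frac32B$. Every revealed site is joined to $\partial(3B)$ in its own color. Therefore the interface through a color change on $\partial D$, followed away from $D$, reaches $\partial(3B)$ without coming back to $D$, and is one of those which reached $2B$. So the number $N$ of monochrome arcs of $\partial D$ has bounded moments.

Cut $\beta$ at its visits to the complement of $D$. Consider a piece, say blue, from an arc $I$ to an arc $I'$. Make the whole arcs on its right into one yellow outer face, if there are any, and the rest of the boundary into one blue outer face. A yellow path between two third vertices of the piece either stays in $D$, or leaves it at a yellow site on the right of the piece. So in the new graph these vertices still lie in one cluster, and the piece is a rim through the blue outer face.

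Only $O(N^2)$ graphs arise in this way, and in each the prescribed outer colors have probability at least $1/4$. By Lemma \ref{orth}, the largest value of $|U(\alpha;B)|^2$ on a piece has conditional mean at most $CN^2\rho^2$. The number of pieces meeting $B$ is at most the number of disjoint monochrome crossings of $\frac32B\setminus B$. By Cauchy--Schwarz, $\E Y(B)\le C\rho$.

\emph{Higher moments.} Divide $B$ into $k^2$ dyadic squares $B'$. Then $Y(B)\le\sum Y(B')$, and the summands fall into a bounded number of independent families. Let $m_q(\rho)$ be the supremum of $\E(Y(B)/\rho)^q$ over squares of side $\rho$. Rosenthal's inequality gives
\[
m_q(\rho)\le C_q\bigl(k^q+k^{2-q}m_q(\rho/k)\bigr).
\]
For $q>2$, choose $k$ with $C_qk^{2-q}\le1/2$. Then $m_q$ is bounded.

\emph{Arbitrary ends.} Cover $\beta\subset S$ by $O(1)$ dyadic squares of side about $\rho$. Subdivide $B'$ whenever $3B'$ contains an end of $\beta$, down to the lattice scale. This uses $O(1)$ squares of each size, and the same works for $U_\beta(\alpha;B)$. The maximum of $Y$ over the squares of side $\rho'$ near $S$ has $L^q$ norm at most $C_q(\rho/\rho')^{2/q}\rho'$. Summing over $\rho'$ proves the first assertion. The second follows by a union bound.
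\end{proof}

\subsection{The Mass and its Potential}

For a dyadic square $B$ define a Hermitian form, the \emph{mass}, by
\[
\sqrt3\,M(B;\alpha)=\frac34\sum_{t\in B}|p_t(\alpha)|^2-\E\sum_{P\text{ rim of a loop in }B}|U_P(\alpha)|^2 .
\]
It depends only on the triangulation near $B$, and has three properties.
\begin{itemize}
\item[(M1)] Let $g=p(\alpha_B)$ on each of some disjoint squares $B$ in the interior of a discrete domain, and $g=0$ elsewhere. By Lemma \ref{orth}, $\sqrt3\sum_BM(B;\alpha_B)$ equals $\E\sum|U_P(g)|^2$, summed over the rims of loops contained in none of the squares. In particular $M\ge0$.
\item[(M2)] If $B$ is partitioned into dyadic squares $B'$, then $\sqrt3\,(\sum M(B';\alpha)-M(B;\alpha))$ equals $\E\sum|U_P(\alpha)|^2$, summed over the rims of loops contained in $B$ but in no $B'$.
\item[(M3)] $M(B;\alpha)-M(B;\bar\alpha)=(|u|^2-|v|^2)(|B|+o(1))$ as $\e\to0$. This follows from \eqref{split}, since $\int_P\alpha=0$ on a closed rim.
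\end{itemize}

\begin{prop}\label{rank}
Let $T_n\in\mathcal T_{\e_n}$, $\e_n\to0$. Suppose that $M_n(B;\cdot)/|B|\to G$ for every dyadic square $B$ in the unit square $Q$, with the same form $G$. Then $G(\theta)=0$ for some $\theta\ne0$.
\end{prop}

We assume this hypothesis for the rest of the section. By (M2), for every fixed dyadic $\eta$,
\begin{equation}\label{closed}
\E\sum|U_P(\alpha)|^2\to0,
\end{equation}
summed over the rims of loops contained in $Q$ but in no dyadic square of side $\eta$.

A \emph{strand} of a convex polygon is a maximal interface portion in it, other than a whole loop. Rectangles below have sides parallel to the axes and dyadic rational corners.

\begin{lemma}[Potential]\label{pot}
Along a subsequence there are Lipschitz functions $\phi_\alpha$, linear in $\alpha$, on a square $Q_0\subset Q$, with the following property. For every rectangle $R\subset Q_0$, every $\alpha$ and every $d>0$, with probability tending to one, each strand $\sigma$ of $R$ of diameter at least $d$ satisfies
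\[
|U_{\beta(\sigma)}(\alpha)-\phi_\alpha(\text{end of }\sigma)+\phi_\alpha(\text{start of }\sigma)|\le d .
\]
\end{lemma}

\begin{proof}
It suffices to treat one $\alpha$; write $U(\sigma)=U_{\beta(\sigma)}(\alpha)$. We take $Q_0$ small and central, and shrink it by a constant factor whenever room is needed. Let $\eta$ be small and dyadic, and put
\[
r=\eta^\vartheta,\qquad r'=r^\vartheta,\qquad \ell=(r')^{1/10}.
\]
The index $n$ is large given $\eta$, and the points $x,y,\dots$ lie in $\eta\mathbb Z^2$. A strand \emph{from $x$ to $y$} has its ends within $2\eta$ of these points. It is \emph{regular} if, for $z=x,y$, it crosses each of $A(z;10\eta,r)$ and $A(z;10r,r')$ only once. The \emph{intensity} of a family of possible strands is the expected number of its members which occur.

\emph{Step 1: links.} For $|x-y|\ge\ell$, the \emph{lens} is the rhombus with long diagonal $[x,y]$ and angle $1/100$ at $x$ and $y$, with these tips cut off at distance $\eta$. A \emph{link} is a regular strand of the lens from one cut to the other, directed from $x$ to $y$.

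Links have intensity at least $\eta^C$. Indeed, with probability at least $\eta^C$ the right half of the lens has a lengthwise yellow crossing. Given the rightmost one, with probability at least $\eta^C$ the left half has a blue crossing which is joined to the yellow one by a blue path at each dyadic distance from $x$ and from $y$. The interface between the crossings passes each of these transversals once, and so is regular.

By Lemma \ref{mom} we may discard the links with $|U|>1/\eta$. If $|x-y|\le1000\ell$, we may also discard those with $|U|>C\ell^{1/2}$. By the pigeonhole principle there is a number $\delta(x,y)$ such that the remaining links with $|U-\delta(x,y)|\le\eta$ have intensity at least $\eta^{C}$. We call these \emph{selected}.

\emph{Step 2: closing a chain.} A \emph{chain} consists of points $x_1,\dots,x_k$, $3\le k\le8$, joined cyclically by disjoint lenses in $Q$. One lens may be replaced by a rectangle having the two points on its boundary. We require that at each $x_i$ the two adjacent members lie in sectors with apex $x_i$ separated by angles at least $1/100$, and that the other members are at distance at least $\ell/2$ from $x_i$.

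Let $\mathcal A_i$ be families of regular strands of the members, from $x_i$ to $x_{i+1}$, each of intensity at least $\eta^{C}$. We claim that for small $\eta$ there are $\sigma_i\in\mathcal A_i$ with
\begin{equation}\label{cycle}
\Bigl|\sum_iU(\sigma_i)\Bigr|\le C\sqrt{r'} .
\end{equation}

Condition on the occurrence of given $\sigma_i\in\mathcal A_i$. All sites not along them remain fair. Each strand is a crosscut of its polygon, with blue on its left. So in $A(x_i;3\eta,4\eta)$ one gap between the two sectors faces the blue sides of $\sigma_{i-1}$ and $\sigma_i$, and the other faces their yellow sides. By Lemma \ref{rsw}, with probability at least $c$, in each of these annuli a blue path joins the blue sides and a yellow path joins the yellow sides.

These two paths, with the sides of the strands from the attachment points to their ends, form a closed walk. By regularity it lies in $\Ball(x_i,r)$, and it has exactly two bichromatic edges. The interface leaving $\sigma_{i-1}$ through one of them must enter $\sigma_i$ through the other, and stays in $\Ball(x_i,r)$ meanwhile. Thus all the strands lie on one loop in $Q$.

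Keep each $\beta(\sigma_i)$ between its last vertex in $\Ball(x_i,3r)$ and its first vertex in $\Ball(x_{i+1},3r)$. Join consecutive pieces by the simple directed path inside the blue walk between them. By regularity the discarded and the added paths lie in the disks $\Ball(x_i,r')$. The result is a simple cycle, hence a rim $P$ of the loop. So $U_P(\alpha)-\sum U(\sigma_i)$ is a signed sum of the values of $3k$ rim paths of diameter at most $2r'$.

Suppose that \eqref{cycle} fails for all choices. Then the joining event implies that $|U_P(\alpha)|>\eta$, or that the last assertion of Lemma \ref{mom} fails at scale $2r'$. By \eqref{closed} this event $\mathcal B$ has probability at most $C_q\eta^q+o(1)$, for every $q$. Let $N$ be the maximal number of disjoint interface portions of diameter at least $\ell/2$ in $Q$. Summing over the choices of strands, and using the independence of the members,
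\[
c\,\eta^{kC}\le\E[N^k1_{\mathcal B}]\le\eta^{-C'}\mathbb P(\mathcal B)^{1/2}.
\]
For large $q$ this is a contradiction.

\emph{Step 3: a potential on the grid.} Applied to selected links, \eqref{cycle} shows that $\delta$ sums to zero around every chain of lenses. Here and in the rest of this step, equalities hold up to $O(\sqrt{r'})$. For $|x-y|\ge2\ell$, compare a nearly square quadrilateral with diagonal $[x,y]$ to its two triangular halves. This gives $\delta(y,x)=-\delta(x,y)$.

Fix $o$ at distance $1/4$ from the center of $Q$, and put $\phi(x)=\delta(o,x)$. Given $x,y\in Q_0$ with $|x-y|\ge2\ell$, choose $z,w$ at distance about $1/4$ from the center so that $zxyw$, $oxz$, $oyw$ and $ozw$ are chains. These four relations give $\delta(x,y)=\phi(y)-\phi(x)$.

\emph{Step 4: rectangles.} Let $R\subset Q_0$ be a grid rectangle with sides at least $\ell$. Points $x,y\in\partial R$ at distance at least $4\ell$ can be joined outside $R$ by at most seven segments, so as to form a chain with $R$. By Steps 2 and 3, the regular strands of $R$ from $x$ to $y$ with
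\[
|U(\sigma)-\phi(y)+\phi(x)|>C\sqrt{r'}
\]
have intensity less than $\eta^3$. There are $O(\eta^{-2})$ pairs $(x,y)$. By Lemma \ref{return}, outside an event of probability $C\eta^c$, all strands with ends at least $5\ell$ apart are regular. The same lemma shows that, for fixed $R$ and $d$, the strands of diameter at least $d$ have ends that far apart with probability tending to one.

\emph{Step 5: regularity of $\phi$.} Let $|x-y|=\rho\ge100\ell$. Take a rectangle of size comparable to $\rho$ with $x,y$ on opposite sides. With probability at least $c$ it has a strand from $\Ball(x,\rho/20)$ to $\Ball(y,\rho/20)$. By Lemma \ref{mom} we may also require $|U|\le C\rho$. By Step 4, the modulus of continuity of $\phi$ on the grid satisfies
\[
\mathrm{osc}(\rho)\le C\rho+2\,\mathrm{osc}(\rho/10).
\]
By Steps 1 and 3, $\mathrm{osc}(100\ell)\le C\ell^{1/2}$. Since $\log_{10}2<1/3$, iteration gives $\mathrm{osc}(\rho)\le C\rho+C\ell^{1/6}$. Let $\eta\to0$ slowly with $n$, and subtract a constant from $\phi$. A subsequence converges to a Lipschitz function, and Step 4 gives the assertion.
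\end{proof}

\subsection{The Mass Has Rank One}

\begin{proof}[Proof of Proposition \ref{rank}]
Choose an interior point of $Q_0$ at which $\phi_{dz}$ and $\phi_{d\bar z}$ are differentiable. Rescale the dyadic squares containing it to unit size, with $n$ increasing fast enough. We obtain a new sequence with the same $G$, for which Lemma \ref{pot} holds in $Q$ with $\phi_\alpha$ real--linear in $z$. Choose $\theta\ne0$ such that $\phi_\theta(z)=\kappa\,\mathrm{Im}\,z$ for some $\kappa\in\mathbb C$. We show first that $\kappa=0$, and then that $G(\theta)=0$.

\emph{Walls.} Fix a dyadic square $B$ away from $\partial Q$, and $d>0$. Condition on the existence of a circuit of a given color around $B$, at distance between $\eta/2$ and $\eta$ from it. This has probability at least $c(\eta)>0$. Reveal the outermost such circuit, the \emph{wall}, and let $D$ be the component of its interior which contains the sites of $B$. The colors in $D$ are fair. Extend them by independent colors to a fair coloring $\tilde\omega$ of the plane. Below, $n\to\infty$ first and then $\eta\to0$, and $r,r'$ are as before.

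Let $J$ be a possibly empty union of sides of $B$. Let $B^J$ be $B$ with these sides moved outward by $2\eta$. Consider interface portions $\sigma$ in $D$, of diameter at least $d$, which start and end at the wall off $J$ and touch it in between only along $J$. We claim that, in probability and uniformly over such $\sigma$,
\begin{equation}\label{wall}
U_{\beta(\sigma)}(\theta;B^J)=\phi_\theta(\text{end of }\sigma)-\phi_\theta(\text{start of }\sigma)+o(1).
\end{equation}

By the one--arm bound, $\sigma$ stays at distance $2r'$ from the corners of $B$ with high probability. Away from $J$ it is an interface portion of $\tilde\omega$. Apply Lemma \ref{return} to $\tilde\omega$ in the square obtained by enlarging $B$ by $\eta$, with $\rho=\eta$ and $\rho=r$. It shows that $\sigma$ consists of a strand $\sigma'$ of $B^J$ and two end pieces of diameter at most $2r$. It also shows that $\sigma$ does not return to the end pieces after moving away by $r'$.

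As in Step 2 above, $\beta(\sigma)$ and $\beta(\sigma')$ then differ by four rim paths of $\tilde\omega$ of diameter $O(r')$. These lie away from $J$, so Lemma \ref{mom} shows that they contribute $o(1)$. Lemma \ref{pot} applies to $\sigma'$, because the conditioning has probability at least $c(\eta)$. This proves \eqref{wall}.

\emph{The constant $\kappa$ vanishes.} Take a yellow wall. Mark the points where the outward diagonals from three corners of $B$ first meet $\partial D$, so that $X_0$ faces the left side, $X_1$ the bottom and right sides, and $X_2$ the top. Apart from its end edges, $\Pi_j$ is $\beta(\sigma)$ for a portion $\sigma$ as above, with $J$ the sides facing $X_j$.

By the second part of \eqref{switch}, the triangles within $d+2\eta$ of $\partial B$ contribute $O(\sqrt{d+\eta})$ in $L^2$. This covers both the difference between $B^J$ and $B$ and the case $\mathrm{diam}\,\Pi_j<d$. The same bound gives uniform integrability. Let $y_j$ be the expected increment of $\mathrm{Im}\,z$ along $\Pi_j$. By \eqref{switch} and \eqref{wall}, letting $d\to0$ last,
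\[
\kappa\,(y_0+\omega y_1+\omega^2y_2)=o(1).
\]
The path $\Pi_1$ ends at the top, so $y_1\ge-o(1)$. The path $\Pi_0$ starts at the top and, by Lemma \ref{rsw}, ends at the bottom with probability at least $c$. So $y_0\le-c'<0$. As the $y_j$ are real, the bracket is bounded away from zero. Hence $\kappa=0$.

\emph{The mass vanishes.} Take a blue wall, as a single outer face. By (M1), $\sqrt3\,M_n(B;\theta)$ is the conditional mean of $\sum|U_P(\theta;B)|^2$ over the rims in $\Gamma_D$ of loops which meet $B$ but are not contained in it. These rims are of three kinds.

A rim avoiding the outer face is a rim of an actual loop in $Q$. For it,
\[
|U_P(\theta;B)|^2\le2|U_P(\theta)|^2+2|U_P(\theta;B^c)|^2 .
\]
The first terms sum to $o(1)$ by \eqref{closed}, and the second to $O(\eta)$ by Lemma \ref{orth}.

The rims through the outer face of diameter less than $d$ lie within $d+2\eta$ of $\partial B$. They contribute $O(d+\eta)$ by Lemma \ref{orth}.

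Each remaining rim is $\beta(\sigma)$ for a portion $\sigma$ as in \eqref{wall}, with $J$ empty. Their values tend to zero in probability, since $\phi_\theta=0$. Their number and their values have bounded moments, by Lemma \ref{mom} for $\tilde\omega$. So they contribute $o(1)$.

Thus $G(\theta)|B|\le Cd$ for every $d>0$.
\end{proof}

\section{The Model}

\subsection{Irises as Triangulations}\label{iris}

\begin{proof}[Proof of Lemma \ref{tri}]
Given the petals, all that matters is which of their monochrome arcs are joined through the iris. It suffices to match the law of this information.

Consider a split along axis $1$, with a fair coloring. Its effect is that of the edge $14$, together with a choice of diagonal in each of the quadrilaterals $1234$ and $4561$. The choice matters only if the quadrilateral is alternately colored, and is then the diagonal having the color of that half. If just one quadrilateral is alternately colored, its diagonal is chosen fairly. If both are, the choice is $13,46$ or $24,51$, with equal probabilities. This is also the effect of a fairly chosen zigzag, which settles type (S).

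Now take type (I), of either sign. If there are at most two arcs the iris is irrelevant. If there are more, and the petals are not a trigger, there are two cases.
\begin{itemize}
\item One color occupies exactly two non--adjacent petals. Exactly one of the three splits joins them, so they are joined with probability $(1-s)/2$.
\item The petals alternate. Each of the three pairs of blue petals is joined, without the third petal, with probability $s$. All three are joined with probability $(1-3s)/2$.
\end{itemize}
These laws do not depend on the sign. Averaging (I) over the sign gives (S) with $s_k=s$, so (T) and (S) agree off triggers. A trigger is preserved by a reflection combined with color reversal, which exchanges its two possible outcomes. So under (S) each has probability $1/2$, as under (T).
\end{proof}

\begin{remark}\label{rem}
Smirnov's contour identity is not exact at an iris. Take one flower as the domain, and mark the two outer vertices of petal $6$ and the nearest outer vertex of petal $1$. Along the long boundary arc, the function $F$ of \S\ref{seccardy} is an affine function of $\pi_m$, the probability that petal $6$ is joined in blue to one of the petals $1,\dots,m$. The list above gives $\partial_s\pi_m=\frac1{128},0,0,-\frac1{128}$ for $m=2,3,4,5$. Petals $2$ and $5$ are opposite, so the discrete integral of $F$ along the boundary is a non--zero multiple of $s$. For this reason we have not used the Cauchy--Riemann relations of \cite{CL}, and we do not assert that $f$ is the identity for every balanced arrangement.
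\end{remark}

\subsection{The Conformal Structure}

Now $T_n$ is random. Pass to a subsequence along which the mean of $M_n(B;\cdot)$ converges, to $m(B)$ say, for every dyadic square $B$. By (M2), the densities $m(B)/|B|$ form a bounded submartingale under refinement. They converge almost everywhere to a Hermitian form $G(z)$, and $m(B)\le\int_BG$.

Let $B_k(z)$ be the dyadic square of side $2^{-k}$ containing $z$. For almost every $z$ and each fixed $j$, the densities of all the $j$th generation descendants $B$ of $B_k(z)$ tend to $G(z)$ as $k\to\infty$. Now $M_n(B)$ is at most the sum of the masses in a much finer partition of $B$, and the two have asymptotically the same mean. The terms of the sum are bounded by $C$ times their areas, and are independent unless the squares are adjacent. Hence $M_n(B)/|B|\to G(z)$ in probability, as $n\to\infty$ and then $k\to\infty$.

By rescaling $B_k(z)$ and choosing typical realizations, we obtain a deterministic sequence satisfying the hypothesis of Proposition \ref{rank}. So $G(z)$ has rank at most one. Together with (M3) this gives a measurable $\mu$, with $|\mu|<1$, such that
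\begin{equation}\label{G}
G(z;\,u\,dz+v\,d\bar z)=\frac{|u-\overline{\mu(z)}\,v|^2}{1-|\mu(z)|^2}.
\end{equation}
For real $\alpha$, the ratio $G(z;\alpha)/|u|^2$ has maximum $K(z)=(1+|\mu|)/(1-|\mu|)$ and minimum $1/K(z)$.

We bound $G$ by dropping the subtracted term in the definition of $M$. For real $\alpha$, the remaining term is proportional to $\sum_e\alpha(e)^2$, summed over the edges of $T_n$. Take unit mesh, and let $\alpha$ be the differential of a linear function with unit gradient, at angle $\psi_k$ to axis $k$. The triangular lattice contributes $3/2$ per site. A zigzag removes six edges, contributing $3$. On average over its two forms, it adds $\frac{17}2\cos^2\psi_k+\frac32\sin^2\psi_k$. Let $\bar s_k(z)$ be a weak limit of the parameter $s_k$ per hexagon. Then
\begin{equation}\label{energy}
\frac{G(z;\alpha)}{|u|^2}\le1+\sum_{k=1}^3\bar s_k(z)\,\frac{4+7\cos2\psi_k}{3}.
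\end{equation}
The flowers are disjoint, so $\sum\bar s_k\le1/7$ and $K\le32/21$. For balanced irises the cosines cancel, and $K\le1+4\bar s_1\le25/21$. If all $\bar s_k$ vanish, $K=1$. In case (c), taking $\psi_1=\pi/2$ gives $1/K\le1-\bar s_1<1$.

In case (b), assign the contribution of each loop to one of its lowest triangles. By periodicity, or by the ergodic theorem, $G$ is then constant: it is the mean per unit area of the first term in $M$, less that of the contributions of all loops. It does not depend on the subsequence, and it inherits the symmetries of the arrangement. By \eqref{G}, invariance under a rotation by $120^\circ$ forces $\mu=0$.

Let $f$ be a quasiconformal homeomorphism with Beltrami coefficient $\mu$ \cite{AIM}. We take it linear if $\mu$ is constant, and the identity if $\mu=0$. It has the properties (a)--(c).

Finally, let $\mu_B$ be the average of $\mu$ over $B$, and put $\theta_B=\overline{\mu_B}\,dz+d\bar z$. By \eqref{G}, $m(B;\theta_B)\le C\int_B|\mu-\mu_B|^2$. So there are a further subsequence and dyadic $h_n\to0$, with $h_n\gg\e_n$, such that almost surely, for every bounded set $S$,
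\begin{equation}\label{small}
\sum_{B\subset S,\ \text{side }h_n}M_n(B;\theta_B)\to0 .
\end{equation}

\subsection{Cardy's Formula in General Domains}\label{seccardy}

\begin{proof}[Proof of Lemma \ref{cardy}]
Fix $(T_n)$ satisfying \eqref{small}. Let discrete domains $D_n$ with three marks converge to $D$. Following \cite{Sm}, let $h_j(z)$ be the probability that $\Pi_j$ separates $z$ from $X_j$, and put $F_n=\sum_j\omega^jh_j$.

Consider two points with nearby preimages in $\overline{\mathbb D}$. By the length--area inequality they are cut off from a base point by a short loop or crosscut. If $\Pi_j$ passes between them, this cut is joined to a distant arc by a monochrome path. By Beurling's estimate the diameter of that path is bounded below, so the event has small probability. Thus, along a subsequence, the $h_j$ pulled back to $\overline{\mathbb D}$ converge uniformly to continuous functions. Let $F$ be the limit of $F_n$.

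On arc $j$ we have $h_j=0$, while $h_{j+1}$ and $h_{j-1}$ are limits of crossing probabilities. These add up to one by duality and color symmetry. So $F$ maps arc $j$ into the segment $[\omega^{j+1},\omega^{j+2}]$, and the marks to the vertices of the triangle.

For a form $\alpha$ which is constant on each triangle, let $\Lambda_n(\alpha)=\sum_j\omega^j\E\int_{\Pi_j}\alpha$, where each edge uses the triangle on its right. By \eqref{switch} and \eqref{split}, $|\Lambda_n(\alpha)|\le C\|\alpha\|_{L^2}$. Let $\alpha$ be smooth and compactly supported in $D$, and sample it at barycenters. This causes an error $O(\e_n^2)$ per edge, and by the one--arm bound $\Pi_j$ has $o(\e_n^{-2})$ edges in the support, on average. So Stokes' theorem gives $\Lambda_n(\alpha)\to\int F\,d\alpha$. Hence $F\in W^{1,2}_{\rm loc}$, and
\[
\Lambda_n(\alpha_n)\to-\int dF\wedge\alpha
\]
whenever $\alpha_n\to\alpha$ in $L^2$ with supports in a fixed compact subset of $D$.

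Let $\chi$ be a test function. On each square $B$ of side $h_n$ put $\alpha_n=\chi_B\,(dz+\mu_B\,d\bar z)$, where $\chi_B$ is the value of $\chi$ at the center. By \eqref{split},
\[
\Lambda_n(\alpha_n)=\sum_j\omega^j\,\E U_{\Pi_j}(\alpha_n)+\sum_j\omega^j\,\overline{\E U_{\Pi_j}(\bar\alpha_n)} .
\]
The first sum is zero by \eqref{switch}. In the second, $\bar\alpha_n=\overline{\chi_B}\,\theta_B$ on $B$. The loop which has $\Pi_j$ in a rim passes through $\infty$, so (M1) and \eqref{small} show that this sum tends to zero. Therefore $dF\wedge(dz+\mu\,d\bar z)=0$, that is, $\bar\partial F=\mu\,\partial F$.

By Stoilow factorization \cite{AIM}, $F\circ f^{-1}$ is holomorphic in $f(D)$. By its boundary values and the argument principle, it is the conformal map onto the equilateral triangle. Evaluating it at a fourth boundary point gives Carleson's form of Cardy's Formula in $f(D)$. This identifies every subsequential limit of the crossing probabilities.
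\end{proof}

\subsection{Removal of the Triggers}\label{untrig}

\begin{proof}[Proof of part \emph{(d)}]
We use revealment, as is done for Voronoi percolation in \cite{AGMT}. Averaging over the signs gives irises of type (S), for which the limit is known. It remains to show that $\mathrm{Var}\,\E[\Phi\mid\xi]\to0$ for each Lipschitz function $\Phi$ of the curve in $\mathbb D$ with $|\Phi|\le1$. Up to $o(1)$, we may assume that $\Phi$ depends on each flower only through its \emph{state} $\zeta_x$, which consists of the petal colors and the connections through the iris.

Fix a small $\delta$. Resample the flowers whose preimages are within $\delta$ of the two marks, independently of their signs, and let $\tilde\Phi$ be the resulting function. By Lemma \ref{rsw} and the length--area argument above, with high probability each of the two regions is shielded by a short blue crosscut. The interface between the crosscuts is then unchanged. So $\limsup_n\E|\Phi-\tilde\Phi|\to0$ as $\delta\to0$.

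For a set $S$ of the remaining irises, put $\hat\Phi(S)=\E[\tilde\Phi\prod_{x\in S}\xi_x]$. The exploration computes $\tilde\Phi$. If it visits one of these flowers, that flower is joined to both boundary arcs by monochrome paths. So each is visited with probability at most some $\delta_n\to0$. The proof of the Schramm--Steif inequality \cite[Theorem 1.8]{SS}, applied to the coefficients supported on these signs, gives
\[
\sum_{|S|=k}\hat\Phi(S)^2\le k\delta_n .
\]
By \S\ref{iris}, $\E[\xi_x\mid\zeta_x]=0$ unless the petals form a trigger, which has probability $3/16$. The products $\prod_{x\in S}\E[\xi_x\mid\zeta_x]$ are orthogonal, with squared norms at most $(3/16)^{|S|}$. By Bessel's inequality the same sum is at most $(3/16)^k$. Hence
\[
\mathrm{Var}\,\E[\tilde\Phi\mid\xi]\le\sum_{k\ge1}\min\bigl(k\delta_n,(3/16)^k\bigr)\to0 .\qedhere
\]
\end{proof}

\end{document}
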